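\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\Compl}[1]{E(#1)}
\newcommand{\rnbhd}[1]{\mathfrak N(#1)}
\newcommand{\triv}{\mathrm O}
\newcommand{\osum}{\mathbin{\#}}
\newcommand{\arcs}{\mathcal A}

\title{On the crossing number of sums of knotted handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the crossing number of handlebody-knots is not additive under the order-$1$ connected sum, and that the failure is unbounded. In every genus $g\geq 12$ there is an irreducible handlebody-knot of crossing number at least $g$ whose sum with an unknotted solid torus has crossing number at most a constant independent of $g$. Consequently, Lackenby's lower bound for composite knots has no counterpart for handlebody-knots. Irreducibility is forced by implanting copies of a genus two handlebody-knot that meets a decomposing sphere in three parallel disks.
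\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
One of the oldest questions in knot theory asks whether the crossing number is additive under connected sum; see \cite[Problem 1.65]{Kir:97}. The answer is yes for alternating knots, by the work of Kauffman \cite{Kau:87}, Murasugi \cite{Mur:87} and Thistlethwaite \cite{Thi:87}, and for torus knots, by Diao \cite{Dia:04}. For arbitrary knots, Lackenby \cite{Lac:09} proves
\begin{equation}\label{eq:lackenby}
c(K_1\osum K_2)\geq \tfrac{1}{152}\big(c(K_1)+c(K_2)\big),
\end{equation}
so the crossing number of a sum always bounds those of its summands.

Knotted handlebodies have a sum of their own, which goes back to Tsukui \cite{Tsu:70} and Suzuki \cite{Suz:75}. They also have a crossing number, by which the tables of Ishii-Kishimoto-Moriuchi-Suzuki \cite{IKMS:12} and Bellettini-Paolini-Paolini-Wang \cite{BPPW:23}, \cite{BPPW:25}, \cite{BPPW:26} are organized. The additivity question arises as soon as the reducible entries of such a table are listed. It is taken up in \cite{BPPW:23} for handlebody-links with $n$ components and total genus $n+1$, where additivity is observed up to six crossings and is expected to persist. For handlebody-knots in general, we know of no earlier counterexample and of no inequality like \eqref{eq:lackenby}. The present paper shows that additivity fails and that no such inequality exists.

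One ingredient, Lemma \ref{lm:marker}, uses an idea of Bellettini-Paolini-Wang \cite{BPW:25}. When a decomposing sphere meets a handlebody in three parallel disks, the order in which a curve crosses the three boundary circles is so restricted that essential disks in the exterior can be moved off the sphere. They use this rigidity to study symmetry, and to control a family of handlebody-knots produced by twisting. We implant four or five such spheres in a handlebody of large genus. Essential disks must then avoid these places, and the handlebody-knot retains a Heegaard splitting that its exterior alone would not detect.

\subsection*{Preliminaries}
A \emph{handlebody-knot} is a handlebody $V$ of positive genus in the oriented $3$-sphere $\sphere$, considered up to orientation-preserving homeomorphisms of $\sphere$; equivalence is written $\simeq$. A \emph{spine} of $V$ is a spatial graph having $V$ as a regular neighborhood. The \emph{crossing number} $c(V)$ is the least number of crossings in a diagram of a spine of $V$.

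To form the \emph{sum} $V_1\osum V_2$, also called the order-$1$ connected sum, place $V_1$ and $V_2$ on opposite sides of a $2$-sphere, and join them by a $1$-handle that meets the sphere in one disk. A handlebody-knot is \emph{reducible} if some $2$-sphere meets it in a single essential disk, that is, if it is a sum; otherwise it is \emph{irreducible}. We denote by $\triv$ the unknotted solid torus and by $k\triv$ the sum of $k$ copies of it. Note that $\triv$ is irreducible and is not a unit for the sum, since it raises the genus. Joining two diagrams by an edge gives
\begin{equation}\label{eq:subadditive}
c(V_1\osum V_2)\leq c(V_1)+c(V_2),\qquad c(k\triv)=0.
\end{equation}

\subsection*{Main Results}
\begin{theorem}[{Theorem \ref{teo:crossing}}]\label{intro:teo:crossing}
There is a constant $C$ such that, for every $g\geq 12$, some irreducible handlebody-knot $V_g$ of genus $g$ satisfies
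\[
c(V_g)\geq g\qquad\text{and}\qquad c(V_g\osum\triv)\leq C.
\]
\end{theorem}

Thus adding one unknotted handle can bring an arbitrarily large crossing number below a fixed bound.

\begin{corollary}[{Corollary \ref{cor:no_bound}}]\label{intro:cor:no_bound}
The crossing number of handlebody-knots is not additive, even for irreducible summands. Moreover, no function $\varphi$ satisfies $c(V_1)\leq\varphi\big(c(V_1\osum V_2)\big)$ for all irreducible $V_1,V_2$.
\end{corollary}

The irreducibility of $V_g$ comes from a general criterion. In Section \ref{sec:marked} we associate to a Heegaard handlebody $H$ in a link exterior a \emph{marked} handlebody-knot $\widehat H$, which has one sphere of the above kind for each component of the link.

\begin{theorem}[{Theorem \ref{teo:criterion}}]\label{intro:teo:criterion}
If $H$ has genus at least two, and $\partial H$ is strongly irreducible in some closed Dehn filling of the link exterior, then $\widehat H$ is irreducible.
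\end{theorem}

Several ingredients are borrowed. The link between knotted surfaces and Heegaard splittings of submanifolds of $\sphere$ is due to Motto \cite{Mot:92}, who uses it to find inequivalent surfaces that are stably equivalent. The splittings in Section \ref{sec:pretzel} are those that Casson and Gordon build from the pretzel surfaces of Parris \cite{Par:78}; see Moriah-Schultens \cite{MorSch:98} and Lustig-Moriah \cite{LusMor:00}. Drilling common cores out of them also appears in Bachman \cite{Bac:13}. That they simplify after one stabilization is a theorem of Sedgwick \cite{Sed:97}, and Section \ref{subsec:one_handle} carries out a version of it in the presence of the markings. What we add is the passage from these closed manifolds to irreducible handlebody-knots in $\sphere$, and the consequence for crossing numbers.

In our examples one irreducible summand is unknotted, the genus is large, and $C$ is not computed. We do not decide additivity for the handlebody-links of total genus $n+1$ in \cite{BPPW:23}, nor for sums of two irreducible handlebody-knots that are both knotted.

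\subsection*{Conventions}
All manifolds are orientable and piecewise linear. We write $\rnbhd X$ for a regular neighborhood of $X$, and $\Compl X$ for the exterior of $X\subset\sphere$. A disk in a $3$-manifold is \emph{essential} if its boundary bounds no disk in the boundary of the manifold.

A \emph{Heegaard splitting} of a link exterior $E$ is a decomposition $E=H\cup Q$, where $H$ is a handlebody and the \emph{compression body} $Q$ is obtained from a collar $\partial E\times[0,1]$ of $\partial E=\partial E\times\{0\}$ by attaching $1$-handles to $\partial E\times\{1\}$. An arc $\{x\}\times[0,1]$ missing the $1$-handles is \emph{vertical}. The surface $\partial H$ is then a Heegaard surface of every closed Dehn filling of $E$. A splitting is \emph{stabilized} if there are two disks on opposite sides whose boundaries cross at exactly one point. It is \emph{strongly irreducible} if any two essential disks on opposite sides intersect, and \emph{weakly reducible} otherwise. A strongly irreducible splitting of genus at least two is not stabilized.

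\section{Marked handlebody-knots}\label{sec:marked}

\subsection{Three parallel disks}\label{subsec:marker}
Split $\sphere$ along a $2$-sphere into balls $B_1,B_3$, and choose points $x_1,x_2,x_3$ on this sphere. In $B_1$ take a circle $\sigma_1$ bounding a disk, an arc from $\sigma_1$ to $x_1$, and a second arc, disjoint from these, that runs from $x_2$ to $x_3$ and passes once through the disk. In $B_3$ do the same with the indices $1$ and $3$ exchanged. The union is a handcuff graph $\Theta$ with unknotted loops $\sigma_1,\sigma_3$, whose connecting edge passes through $x_1,x_2,x_3$ in this order. The simplest choice gives the handlebody-knot $\mathbf{4_1}$ of \cite{IKMS:12}. We fix one choice throughout.

Set $W:=\Compl\Theta$, $X_i:=W\cap B_i$, and $P:=X_1\cap X_3$. Then $P$ is a $3$-punctured sphere, and its boundary circle around $x_i$ is denoted by $C_i$. These three circles cut $\partial W$ into four pieces: the once-punctured tori $F_1\subset X_1$ and $F_3\subset X_3$ bounded by $C_1$ and $C_3$, the annulus $A_{12}\subset X_3$ between $C_1,C_2$, and the annulus $A_{23}\subset X_1$ between $C_2,C_3$.

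\begin{lemma}\label{lm:injective}
For $i=1,3$, the surfaces $P$ and $F_i$ are $\pi_1$-injective in $X_i$.
\end{lemma}
\begin{proof}
By symmetry, let $i=1$. An essential simple loop in $P$ is parallel to some $C_l$, and a compression of $F_1$ would produce a disk bounded by $C_1$. By the loop theorem, it is therefore enough to show that no $C_l$ bounds a disk in $X_1$. The circles $C_2,C_3$ are meridians of the arc from $x_2$ to $x_3$, so they are non-zero in $H_1(X_1)$. A disk bounded by $C_1$ would cut off from $B_1$ a ball that contains $\sigma_1$ and misses this arc. This is impossible, since $\sigma_1$ links the arc once.
\end{proof}

The next lemma is a case of \cite[Corollary 3.6]{BPW:25}. We include the proof, which is their labeling argument.

\begin{lemma}\label{lm:marker}
The boundary of $W$ is incompressible in $W$.
\end{lemma}
\begin{proof}
Suppose not, and choose an essential disk $D\subset W$ that minimizes first the number of points of $\partial D\cap\partial P$ and then the number of components of $D\cap P$. Since $P$ is incompressible and $W$ is irreducible, $D\cap P$ has no circles. It is non-empty by Lemma \ref{lm:injective}. By minimality, every arc of $\partial D$ in $F_1,A_{12},A_{23}$ or $F_3$ is essential in that surface. Give a point of $\partial D\cap C_l$ the label $l$. The labels around $\partial D$ then read $1,2,3,3,2,1$ periodically.

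Let $\alpha$ be an outermost arc of $D\cap P$ in $D$, and $\beta$ the arc of $\partial D$ that it cuts off. If $\beta$ spans $A_{23}$, then $C_2$ is homotopic in $X_1$ to $\alpha\, C_3^{\pm1}\alpha^{-1}$. These two loops are distinct in $\pi_1(P)$, contrary to Lemma \ref{lm:injective}. Likewise $\beta$ does not span $A_{12}$. Hence $\beta\subset F_i$, and both ends of $\alpha$ have the label $i$, where $i=1$ or $3$. The arc $\alpha$ is essential in $P$; otherwise $\beta$ would be homotopic into $C_i$, relative to its ends, in $X_i$ and hence in $F_i$.

By symmetry, assume that some outermost arc has both ends on $C_1$. It separates $C_2$ from $C_3$ in $P$, so every arc of $D\cap P$ with both ends on $C_2$, or both on $C_3$, is inessential in $P$. In particular, all outermost arcs have their ends on $C_1$.

As the label $2$ occurs, not every arc is outermost. So among the regions into which $P$ cuts $D$ there is one, $\Delta$, with at least two arcs of $D\cap P$ in its boundary, all but at most one of which cut off outermost regions. Let $\alpha$ be one of these outermost arcs. Then $\Delta\subset X_3$, and from the two ends of $\alpha$ the boundary of $\Delta$ crosses $A_{12}$ and arrives at two points labeled $2$. Neither point lies on an outermost arc, so they are the ends of one arc $\alpha'$, and $\Delta$ is a rectangle. The arc $\alpha'$ is inessential in $P$. It follows that $\alpha$ is homotopic in $X_3$, relative to its ends, to a path in $A_{12}$, and hence to a path in $C_1$. By Lemma \ref{lm:injective} the same is true in $P$. This contradicts the fact that $\alpha$ is essential.
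\end{proof}

Since $\sigma_3$ is unknotted, $U:=\Compl{\sigma_3}$ is a solid torus. It contains the graph $\Lambda:=\Theta\cap U$, which is a loop together with a \emph{tail} ending on $\partial U$, and the exterior of $\Lambda$ in $U$ is $W$. We call $(U,\Lambda)$ the \emph{marker}.

\subsection{Known results}
We use the following facts about Heegaard splittings.

\begin{theorem}\label{teo:known}\hfill
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:haken} \textnormal{(Haken \cite{Hak:68}, Casson-Gordon \cite{CasGor:87})} Every Heegaard surface of a reducible compact $3$-manifold meets some essential sphere in a single circle, and this circle is essential in the surface.
\item\label{itm:waldhausen} \textnormal{(Waldhausen \cite{Wal:68})} Every Heegaard splitting of $\sphere$ of positive genus is stabilized.
\item\label{itm:gordon} \textnormal{(Bachman \cite{Bac:08}, Qiu-Scharlemann \cite{QiuSch:09})} The connected sum of two unstabilized Heegaard splittings of closed $3$-manifolds is unstabilized.
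\item\label{itm:twist} \textnormal{(Casson-Gordon; see \cite[Appendix]{MorSch:98})} Let $H\cup_\Sigma H'$ be a weakly reducible Heegaard splitting of a closed $3$-manifold, and $\gamma\subset\Sigma$ an essential simple loop such that $\Sigma-\gamma$ is incompressible in both $H$ and $H'$. If the gluing is changed by the $m$-th power of the Dehn twist along $\gamma$, with $\vert m\vert\geq 6$, then the resulting splitting is strongly irreducible.
\end{enumerate}
\end{theorem}

\subsection{An irreducibility criterion}
Let $U_1,\dots,U_r$ be disjoint tubular neighborhoods of the components of a link in $\sphere$, and let $E=H\cup Q$ be a Heegaard splitting of its exterior. Choose a vertical arc $a_i\subset Q$ from $\partial U_i$ to $\partial H$ for each $i$. Identify $U_i$ with $U$ so that the resulting copy $\Lambda_i$ of $\Lambda$ ends at the endpoint of $a_i$. The \emph{marked} handlebody-knot is
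\[
\widehat H:=H\cup\bigcup_{i=1}^r\rnbhd{a_i\cup\Lambda_i}.
\]
Its genus exceeds that of $H$ by $r$.

\begin{theorem}\label{teo:criterion}
Suppose $H$ has genus at least two, and $\partial H$ is a strongly irreducible Heegaard surface of a closed Dehn filling $M$ of $E$. Then $\widehat H$ is irreducible.
\end{theorem}
\begin{proof}
The manifold $E$ is irreducible. Indeed, otherwise Theorem \ref{teo:known}\ref{itm:haken} gives an essential loop in $\partial H$ that bounds disks on both sides, and this is incompatible with strong irreducibility in $M$.

Let $W_i$ be the exterior in $U_i$ of a regular neighborhood of $\Lambda_i$, taken thicker than the one used for $\widehat H$. Then $W_i$ is a copy of $W$ disjoint from $\widehat H$. Since the arcs $a_i$ are vertical, $\Compl{\widehat H}$ is obtained from $W_1\sqcup\dots\sqcup W_r$ by adding collars and then $1$-handles. By Lemma \ref{lm:marker}, each $\partial W_i$ is incompressible in $\Compl{\widehat H}$.

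Let $N$ be the closure of $\sphere-\bigcup_i W_i$. It is the union of $E$ and the thick neighborhoods of the $\Lambda_i$. In other words, $N$ is the boundary connected sum of $E$ with $r$ solid tori $L_1,\dots,L_r$, where $L_i$ is a neighborhood of the loop of $\Lambda_i$. In particular, $N$ is irreducible.

We now embed $N$ in a closed manifold. Attach a $2$-handle to $N$ along the meridian of each tail. This gives the connected sum of $E,L_1,\dots,L_r$, and each summing sphere meets $\widehat H$ in one disk. Then fill the boundary of $E$ as in $M$, and fill $\partial L_i$ with a solid torus having the same meridian as $L_i$. The result is
\[
M'=M\osum r(\mathbb S^2\times\mathbb S^1).
\]
By construction, $\partial\widehat H$ is a Heegaard surface of $M'$, namely the connected sum of $\partial H\subset M$ with $r$ copies of the genus one Heegaard surface of $\mathbb S^2\times\mathbb S^1$. None of these summands is stabilized. By Theorem \ref{teo:known}\ref{itm:gordon}, $\partial\widehat H$ is not stabilized in $M'$.

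Suppose that a $2$-sphere $S\subset\sphere$ meets $\widehat H$ in a single essential disk. As the surfaces $\partial W_i$ are incompressible, an innermost disk argument replaces $S\cap\Compl{\widehat H}$ by a disk with the same boundary that misses every $W_i$. So we may assume $S\subset N$, and then $S$ bounds a ball in $N\subset M'$. This ball meets $\partial\widehat H$ in a once-punctured surface of positive genus. Hence the splitting of $M'$ has, as a summand, a splitting of $\sphere$ of positive genus. It is stabilized by Theorem \ref{teo:known}\ref{itm:waldhausen}, a contradiction.
\end{proof}

The step from $E$ to $N$ is related to the study of boundary connected sums of splittings by Ma-Qiu \cite{MaQiu:04}.

\section{Twisted pretzel handlebodies}\label{sec:pretzel}

\subsection{Pretzel surfaces}
Fix $j\geq 2$, and set $k:=2j+5$. Let $F\subset\sphere$ be the standard pretzel surface made of an upper disk, a lower disk, and $k$ vertical bands, whose numbers of half-twists are, from left to right,
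\begin{equation}\label{eq:pretzel}
3,\ \underbrace{1,\dots,1}_{j},\ 3,\ -3,\ \underbrace{-1,\dots,-1}_{j},\ -3,\ 3.
\end{equation}
The five bands with $\pm3$ half-twists are called the \emph{main bands} and are denoted, in order, by $b_1,\dots,b_5$. The other bands form two \emph{rows}. All entries of \eqref{eq:pretzel} are odd, and so is $k$; hence $F$ is a Seifert surface of the knot $K:=\partial F$.

Enlarge $F$ by a collar to a surface $F^+$, and let $H:=F^+\times[-1,1]$ be a product neighborhood, with $F^+=F^+\times\{0\}$. Put $\gamma:=\partial F^+\subset\partial H$. The handlebody $H$ is also a regular neighborhood of a graph $G$ in the projection sphere $S$, with two vertices and $k$ edges. Therefore $H':=\Compl H$ is a handlebody, and $H\cup H'$ is a Heegaard splitting of $\sphere$ of genus $k-1$.

The sphere $S$ meets $H'$ in disks $\Delta_1,\dots,\Delta_k$, one between each two cyclically consecutive bands. They cut $H'$ into a ball $B^+$ in front of $S$ and a ball $B^-$ behind it. A disk $\Delta_l$ misses the meridian disks of the edges not adjacent to it, so the splitting is weakly reducible.

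Incompressibility of such pretzel surfaces goes back to Parris \cite{Par:78}; here is a direct argument in our case.

\begin{lemma}\label{lm:busting}
The surface $\partial H-\gamma$ is incompressible in both $H$ and $H'$.
\end{lemma}
\begin{proof}
For $H$ this follows from the product structure. For $H'$ we first locate $\gamma$ with respect to the disks $\Delta_l$.

Along each band, $\gamma$ consists of two helices. Every half-twist contributes one arc in front of $S$ and one behind, each running from the disk on the left of the band to the disk on its right. At the top and at the bottom of $\Delta_l$, the loop $\gamma$ follows $\partial\Delta_l$ from one band to the next. If the two bands twist in the same direction, then $\gamma$ arrives on one side of $S$ and leaves on the other, and we make it cross $\partial\Delta_l$ once. If they twist in opposite directions, then $\gamma$ arrives and leaves on the same side, which is the front at one end of $\Delta_l$ and the back at the other. In that case we push $\gamma$ off $\partial\Delta_l$ at both ends. This splices one front arc of the left band to one front arc of the right band, and does the same behind.

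In \eqref{eq:pretzel} the direction changes only between $b_2,b_3$ and between $b_4,b_5$. Each of these four bands has three arcs on either side of $S$, and only one of the three is spliced. Regard the disks $\Delta_l$ as vertices, and the arcs of $\gamma$ in $\partial B^\pm$ as edges. Each of the two resulting graphs has no loop edge, and contains a cycle passing once through all $k$ vertices. In particular, each graph is connected and stays connected when a vertex is removed.

Suppose an essential disk $D\subset H'$ misses $\gamma$. Choose it to minimize first the number of points of $\partial D\cap\bigcup_l\Delta_l$, and then the number of components of $D\cap\bigcup_l\Delta_l$. No component is a circle. If $D$ misses all $\Delta_l$, then it lies in $B^+$ or $B^-$. By connectedness, all vertices lie on one side of $\partial D$, so $D$ is inessential. Otherwise, an outermost arc in $D$ cuts off an arc $\beta\subset\partial D$ that lies in $\partial B^+$ or $\partial B^-$ and has both ends on one $\partial\Delta_l$. The remaining vertices all lie on one side of $\beta\cup\Delta_l$. So $\beta$ and an arc of $\partial\Delta_l$ bound a disk in $\partial H'$, and this disk misses $\gamma$ because there are no loop edges. An isotopy across it contradicts minimality.
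\end{proof}

\subsection{Surgery and refilling}
Write $F^+$ as the union of a slightly shrunken copy $F^-$ of $F$ and an annulus containing $K$ as its core. Then
\[
H=(F^-\times[-1,1])\cup Y,
\]
where $Y$ is a tubular neighborhood of $K$, attached along an annulus whose core is a preferred longitude of $K$. Perform $\frac16$-surgery on $K$, replacing $Y$ by a solid torus $Y^*$. The core of the annulus is still a longitude of $Y^*$. Hence
\begin{equation}\label{eq:product}
H^*:=(F^-\times[-1,1])\cup Y^*
\end{equation}
is a handlebody, obtained from $F^-\times[-1,1]$ by adding a collar. The surgered manifold is $M=H^*\cup H'$, and its gluing differs from that of $H\cup H'$ by six Dehn twists along $\gamma$. Lemma \ref{lm:busting} and Theorem \ref{teo:known}\ref{itm:twist} give the following.

\begin{lemma}\label{lm:strongly}
The splitting $M=H^*\cup H'$ is strongly irreducible.
\end{lemma}

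Fix $r\in\{4,5\}$. For $i=1,\dots,r$, let $J_i\subset H'$ be a small circle around the main band $b_i$. It is joined to a meridian of the corresponding edge of $G$ by a thin annulus $Z_i\subset H'$. Let $U_i^0$ be a tubular neighborhood of $J_i$, and $a_i\subset Z_i$ a straight arc from $\partial U_i^0$ to $\partial H$. Denote by $E$ the closure of $M-\bigcup_iU_i^0$, and put $Q:=E\cap H'$.

\begin{lemma}\label{lm:compression_body}
$E=H^*\cup Q$ is a Heegaard splitting, and the arcs $a_i$ are vertical in $Q$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $G$ belonging to a row. The cycle formed by $e$ and the edge of $b_i$ bounds a disk in front of $S$, and these $r$ disks can be chosen with disjoint interiors. They meet $H'$ in disjoint disks $D_i$. The disk $D_i$ meets $Z_i$ in one spanning arc and misses the other annuli. A regular neighborhood of $D_i\cup Z_i\cup U_i^0$ in $H'$ is therefore a solid torus, cut off from $H'$ by a disk, in which $J_i$ is a core and $a_i$ is a radial arc. These solid tori are disjoint, and the rest of $H'$ is a handlebody. The assertion follows.
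\end{proof}

Next we \emph{refill} $E$. We glue a solid torus $U_i$ to $\partial U_i^0$ along the slope $\pm1$ of $J_i$, with the sign chosen so that this surgery removes one full twist from $b_i$.

\begin{lemma}\label{lm:sphere}
The manifold $E\cup U_1\cup\dots\cup U_r$ is $\sphere$.
\end{lemma}
\begin{proof}
Perform the surgeries on the circles $J_i$ before the surgery on $K$. They return $\sphere$, and turn $F$ into the pretzel surface with half-twists
\[
\underbrace{1,\dots,1}_{j+2},\ \underbrace{-1,\dots,-1}_{j+2},\ p,
\]
where $p=3$ if $r=4$, and $p=1$ if $r=5$. In the boundary of this surface, the first $2j+4$ crossings cancel in pairs by Reidemeister moves. What remains is the boundary of a disk with one twisted band in it, so $K$ has become a trivial knot. Its preferred longitude is still given by the surface. Finally, $\frac16$-surgery on a trivial knot yields $\sphere$.
\end{proof}

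Thus $E$ is a link exterior, and we can mark $H^*$ using the arcs $a_i$. The neighborhood of the main band $b_i$, together with $U_i^0$ and $a_i$, does not depend on $j$. We choose the gluing of the marker $(U_i,\Lambda_i)$ to $\partial U_i^0$ once and for all, independently of $j$, and set
\[
V_{j,r}:=\widehat{H^*}\subset\sphere.
\]

\begin{theorem}\label{teo:family}
The handlebody-knot $V_{j,r}$ is irreducible and has genus $2j+4+r$.
\end{theorem}
\begin{proof}
The genus of $H^*$ is $k-1=2j+4$, and $M$ is a Dehn filling of $E$. By Lemmas \ref{lm:strongly}, \ref{lm:compression_body} and \ref{lm:sphere}, Theorem \ref{teo:criterion} applies.
\end{proof}

\section{Crossing number of sums}\label{sec:crossing}

\subsection{Trivial handles}
We recall how an unknotted summand is recognized.

\begin{lemma}\label{lm:trivial_handle}
Let $V$ be a handlebody-knot of genus at least two. Suppose $D\subset V$ and $D'\subset\Compl V$ are disks whose boundaries cross at exactly one point. Then $V\simeq V'\osum\triv$, where $V'$ is obtained by cutting $V$ along $D$ or, equivalently, by attaching $\rnbhd{D'}$ to $V$.
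\end{lemma}
\begin{proof}
A regular neighborhood of $D\cup D'$ is a ball. Its boundary meets $V$ in one disk, and the ball meets $V$ in an unknotted solid torus. Either operation replaces this solid torus by a ball.
\end{proof}

\begin{lemma}\label{lm:lower_bound}
If $V$ is irreducible of genus $g\geq2$, then $c(V)\geq g$.
\end{lemma}
\begin{proof}
Suppose a spine $\Gamma$ of $V$ has a diagram with fewer than $g$ crossings. Place $\Gamma$ in the projection sphere, except for one short underpass behind the sphere at each crossing. Deleting an underpass lowers the first Betti number by at most one, so some cycle of $\Gamma$ lies entirely in the sphere. This cycle bounds a disk in front of the sphere, whose interior misses $\Gamma$. The part of that disk in $\Compl V$ meets a meridian disk of an edge of the cycle in one point. By Lemma \ref{lm:trivial_handle}, $V$ is reducible.
\end{proof}

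\subsection{Adding one handle}\label{subsec:one_handle}
We return to the pretzel surface $F\subset\sphere$, before any surgery. Let $t_1,\dots,t_5$ be co-cores of the main bands. Arrange that $a_i$ ends on $\partial H$ over the midpoint of $t_i$, and prolong it to that midpoint along a fiber of $F^+\times[-1,1]$. Let $s_1,\dots,s_j$ and $s_1',\dots,s_j'$ be co-cores of the bands in the first and second row, in order. Each of these bands carries a single crossing of $K$, and we take its co-core to be the short segment joining the two strands at that crossing.

For a set $\arcs$ of row co-cores, put
\[
\Gamma(\arcs):=K\cup t_1\cup\dots\cup t_5\cup a_1\cup\dots\cup a_r\cup\bigcup_{s\in\arcs}s.
\]
Take a regular neighborhood of $\Gamma(\arcs)$ in the exterior of $\bigcup_iU_i^0$, consisting of $Y$ and thin tubes. Replace $Y$ by $Y^*$, refill with the markers, and add the neighborhoods of the $\Lambda_i$. By Lemma \ref{lm:sphere}, the outcome is a handlebody-knot, which we denote by $V(\arcs)$. The slope $\frac16$ is intrinsic to $K$. Therefore $V(\arcs)$ depends only on the oriented homeomorphism type of the configuration formed by $\sphere$, $K$, $\Gamma(\arcs)$, and the solid tori $U_i^0$ with their chosen gluings.

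Let $\arcs_0$ be the set of all row co-cores except $s_j$, and let $\arcs_1:=\{s_1,s_1'\}$.

\begin{lemma}\label{lm:drill}
$V(\arcs_0)\simeq V_{j,r}\osum\triv$.
\end{lemma}
\begin{proof}
The arcs $t_1,\dots,t_5$ and the arcs in $\arcs_0$ are co-cores of all bands but one, so they cut $F$ into a disk. Choose a small open disk $\delta\subset F^-$ disjoint from them. Then $(F^+-\delta)\times[-1,1]$ is a regular neighborhood of the union of $K$ and these co-cores. It follows that $V(\arcs_0)$ is obtained from $V_{j,r}$ by drilling out $\delta\times[-1,1]$.

By \eqref{eq:product}, the core of this tube is a fiber of a product structure on $H^*$ over a surface with boundary. It is thus parallel to an arc in $\partial H^*$, and we may choose that arc to miss the feet of the $a_i$. The disk of parallelism gives a disk in $V(\arcs_0)$ whose boundary crosses the boundary of $\delta\times\{0\}$ once. Now apply Lemma \ref{lm:trivial_handle}.
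\end{proof}

\begin{lemma}\label{lm:parallel}
$V(\arcs_0)\simeq V(\arcs_1)\osum(2j-3)\triv$.
\end{lemma}
\begin{proof}
Along a row, $K$ consists of two strands twisting horizontally around each other. They are the long sides of a horizontal ribbon with $j$ half-twists, and the co-cores of the row are transverse arcs of this ribbon. Two consecutive co-cores, together with two arcs of $K$, bound a rectangle in the ribbon whose interior misses $\Gamma(\arcs_0)$ and the $U_i^0$.

Suppose both co-cores belong to $\arcs\subset\arcs_0$. The part of the rectangle outside the neighborhood of $\Gamma(\arcs)$ is not affected by the surgeries. It is a disk in $\Compl{V(\arcs)}$ that meets a meridian disk of either co-core once. By Lemma \ref{lm:trivial_handle}, deleting one of the two co-cores from $\arcs$ splits off a summand $\triv$. In this way we delete $s_{j-1},\dots,s_2$ and then $s_j',\dots,s_2'$, which are $(j-2)+(j-1)$ arcs in all.
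\end{proof}

\begin{lemma}\label{lm:flype}
Up to equivalence, $V(\arcs_1)$ depends only on $r$ and the parity of $j$.
\end{lemma}
\begin{proof}
Take a solid cylinder with horizontal axis that contains, from left to right, the first row, the bands $b_2,b_3$ with their arcs and solid tori, and the second row, and that meets nothing else in the configuration. The two rows have $j$ half-twists each, in opposite directions. Rotate the middle part of the cylinder through the angle $j\pi$ about the axis, and let the angle decrease to zero along each row and in a shell around the cylinder. For the appropriate sense of rotation, this flype makes both horizontal ribbons flat, and carries $s_1,s_1'$ to transverse arcs of the flat ribbons.

In the resulting configuration the rows have disappeared, leaving one transverse arc in place of each. The part containing $b_2,b_3$ is in its original position if $j$ is even, and is turned over if $j$ is odd. Everything else is unchanged. Up to isotopy, the configuration therefore depends only on $r$ and the parity of $j$.
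\end{proof}

\subsection{Non-additivity}
By Lemma \ref{lm:flype}, at most four handlebody-knots occur as $V(\arcs_1)$ when $j\geq2$ and $r\in\{4,5\}$ vary; each has genus $r+8$. Let $C$ be the largest of their crossing numbers.

\begin{theorem}\label{teo:crossing}
For every $g\geq12$, there is an irreducible handlebody-knot $V_g$ of genus $g$ with $c(V_g)\geq g$ and $c(V_g\osum\triv)\leq C$.
\end{theorem}
\begin{proof}
Write $g=2j+4+r$ with $j\geq2$ and $r\in\{4,5\}$, and set $V_g:=V_{j,r}$. By Theorem \ref{teo:family}, $V_g$ is irreducible of genus $g$, so $c(V_g)\geq g$ by Lemma \ref{lm:lower_bound}. On the other hand, Lemmas \ref{lm:drill} and \ref{lm:parallel} give
\[
V_g\osum\triv\simeq V(\arcs_1)\osum(2j-3)\triv.
\]
Hence $c(V_g\osum\triv)\leq c(V(\arcs_1))\leq C$ by \eqref{eq:subadditive}.
\end{proof}

\begin{corollary}\label{cor:no_bound}
In every genus $g>\max(C,11)$, there is an irreducible handlebody-knot $V$ with $c(V\osum\triv)<c(V)$. No function $\varphi$ satisfies $c(V_1)\leq\varphi\big(c(V_1\osum V_2)\big)$ for all irreducible $V_1,V_2$. In particular, \eqref{eq:lackenby} fails for handlebody-knots with any positive constant in place of $\frac1{152}$.
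\end{corollary}
\begin{proof}
Take $V=V_1=V_g$ and $V_2=\triv$. The numbers $c(V_g\osum\triv)$ lie in the finite set $\{0,\dots,C\}$, whereas $c(V_g)\geq g$.
\end{proof}

\subsubsection*{Example}
If the second summand is allowed to be reducible, then both summands can be knotted. Given any handlebody-knot $V'$, Theorem \ref{teo:crossing} and \eqref{eq:subadditive} yield
\[
c\big(V_g\osum(\triv\osum V')\big)\leq C+c(V'),
\]
and the right-hand side is smaller than $c(V_g)$ for all large $g$.

\end{document}
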